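\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bL}{\boldsymbol{\Lambda}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\rHC}{\overline{\mathrm{HC}}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\DRep}{\mathrm{DRep}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
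\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ft}[1]{\langle #1\rangle}

\begin{document}

\title{Representation Homology and Cyclic Homology in Finite Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berest, Khachatryan and Ramadoss defined trace maps from the cyclic homology of an algebra $A$ to the homology of its derived representation scheme $\DRep_V(A)$. For augmented $A$, these maps describe the invariant part in the limit $\dim V\to\infty$. We prove a theorem that needs no limit, no augmentation and no passage to invariants: $\DRep_V(A)$ is naturally quasi-isomorphic to a complex which is free over the algebra of formal traces on an explicit, minimal sum of Schur functors of $A/k$. We deduce a free resolution of the ring of matrix invariants, a conjecture of Budzik and Gaiotto on trace identities, and the exact stable range of the trace maps.
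\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ of characteristic zero, a unital $k$-algebra $A$ and a vector space $V$ of finite dimension $d\ge1$. The representations of $A$ in $V$ form an affine scheme with coordinate ring $A_V$. In \cite{BKR}, Berest, Khachatryan and Ramadoss studied the derived functor $\DRep_V(A)$ of $A\mapsto A_V$. They related its homology $\rH_\bullet(A,V)$ to cyclic homology by a homomorphism of graded algebras
\begin{equation}\label{trace}
\bL\Tr_V(A):\ \bL[\HC_\bullet(A)]\to \rH_\bullet(A,V)^{\GL(V)} .
\end{equation}
Their stabilization theorem (\cite[Section 6]{BKR}, proved in \cite{BR}) says that, for augmented $A$, these maps give an isomorphism in the limit $d\to\infty$:
\begin{equation}\label{stab}
\bL[\rHC_\bullet(A)]\ \cong\ \rH_\bullet(A,\infty)^{\Tr}.
\end{equation}
They asked whether \eqref{trace} is surjective, as it is in degree zero by Procesi's theorem \cite{P}. They also asked for a `small' canonical complex, comparable to Connes' complex, that computes $\rH_\bullet(A,V)$. Both problems lead to the following one:
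\begin{equation}\label{quest}
\textit{What replaces \eqref{stab} when $d$ is finite}\,?
\end{equation}

Berest and Ramadoss \cite{BR} showed that \eqref{trace} need not be surjective; their obstructions lie in a complex defined through a resolution of $A$. For augmented $A$, the paper \cite{BFPRW} identifies $\DRep_V(A)$ with a Chevalley--Eilenberg complex built on the bar construction. Particular algebras have also been treated. The invariant homology of $k[x,y]$ was determined by Li, Nadler and Yun \cite{LNY}. Classes that do not come from traces are known in physics as fortuitous classes \cite{CL}, and for $k[x,y,z]$ they were recently constructed in every rank $d\ge3$ \cite{dKL}. On the level of Euler characteristics, \eqref{quest} is answered by Murthy's giant graviton expansion \cite{Mu}. Lee \cite{Le} proposed that such expansions come from free resolutions of trace relations. Budzik and Gaiotto \cite{BG} conjecture a description of the invariant homology as a limit of BRST cohomologies.

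In this paper we answer \eqref{quest} for all DG algebras and all $d$. Let $\cT$ be the graded symmetric algebra of the normalized Connes complex of $A$, with the trace of $1$ set equal to $d$. We construct a functorial DG module $\cK(A,V)$ over $\cT$, quasi-isomorphic to $\DRep_V(A)$, with a natural filtration such that
\begin{equation}\label{main}
\mathrm{gr}\,\cK(A,V)\ \cong\ \cT\otimes\bigoplus_{|\lambda|=|\mu|}\bS_{\lambda\mu}(A/k)\otimes V_{\lambda\mu}\,[i(\lambda,\mu)] .
\end{equation}
Here $\bS_{\lambda\mu}$ is the Schur functor of the tensor product of two Specht modules. The $\GL(V)$-module $V_{\lambda\mu}$ is irreducible or zero; it is given, together with the shift $i(\lambda,\mu)$, by a combinatorial rule. The summand $\lambda=\mu=\varnothing$ is $\cT$, and its inclusion is the trace map. The invariant generators in degrees $0$, $1$ and $2$ are
\begin{equation}\label{first}
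k,\qquad \Sym^{d+1}(A/k),\qquad \bS_{(d+1,1)}(A/k)^{\oplus2}.
\end{equation}
Every invariant generator after the first has polynomial degree greater than $d$, which accounts for \eqref{stab}. The complex is small in the sense of \cite{BKR}, and algebras with trivial multiplication show that none of its generators can be omitted.

We give three applications. For a free algebra, \eqref{main} yields a free resolution of the ring of matrix invariants over the ring of formal traces. Its first two steps are the theorems of Procesi and Razmyslov \cite{P,Ra}, and its third step proves the presentation of the ideal of trace identities conjectured in \cite[Section 2.2]{BG}. For a connected graded algebra, the trace map is bijective in homological degree $n$ and weight $w\le n+d$, and we show that for all $n,d\ge1$ it can be neither injective nor surjective in weight $n+d+1$. In particular, Procesi's theorem does not extend to any positive degree, however large $d$ is. Finally, Koszul duality turns \eqref{main} into a Loday--Quillen--Tsygan spectral sequence in finite rank for connected graded algebras.

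The proof enlarges the standard model of $\DRep_V(A)$, which is spanned by unions of paths, by allowing cycles. The leading part of the differential is then a Koszul differential, whose homology was computed by Lascoux \cite{La} and by Sam, Snowden and Weyman \cite{SSW}. A Laplacian cuts out $\cK(A,V)$. These devices have predecessors. The use of a Laplacian goes back to Kostant \cite{Ko}. For $d=1$ our diagrams form the chessboard complex, whose Laplacian was studied by Friedman and Hanlon \cite{FH}; its cycle-free part was related to symmetric homology in \cite{VZ}. Adding cycles is parallel to adding wheels in Dotsenko's work on stable Lie algebra homology \cite{Do} (see also \cite{Ha}). In that setting Powell \cite{Po} has constructed a spectral sequence converging to unstable homology, which starts from Tor groups over the walled Brauer category; it is the closest relative of Section~\ref{S6}.

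As in \cite[Section 6]{BKR}, we work over $k$ rather than over a base algebra, with $V$ in degree zero. The differential of $\cK(A,V)$ is given by a finite procedure, but we make it explicit only in low degrees. We do not compare our complex with the BRST complexes of \cite{BG}.

The paper is arranged as follows. Section~\ref{S2} introduces the diagram complex and compares it with $\DRep_V(A)$. Section~\ref{S3} contains the main result, Theorem~\ref{TM}. In Section~\ref{S4} we derive a spectral sequence from cyclic homology to representation homology (Theorem~\ref{TS}) and apply it to trace identities (Theorem~\ref{TI}). The stable range is determined in Section~\ref{S5}, and Lie algebra homology is treated in Section~\ref{S6}. The Appendix states the results of \cite{La} and \cite{SSW} that we use.

\section*{Notation and Conventions}

Algebras are associative, unital and nonzero. DG algebras are $\mathbb Z$-graded, with differential of degree $-1$; an \emph{ordinary} algebra is concentrated in degree $0$. We put $\bar A=A/k$, $A_\natural=A/[A,A]$ and $U[i]_n=U_{n-i}$. The symbol $\bL$ denotes the graded symmetric algebra. Tensor products and commutators follow the Koszul sign rule. We fix a basis $v_1,\dots,v_d$ of $V$ and write $\GL$ for $\GL(V)$.

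A partition $\lambda$ of $n$ has $\ell(\lambda)$ rows, transpose $\lambda'$, Specht module $[\lambda]$ and Schur functor $\bS_\lambda$, with $\bS_{(n)}=\Sym^n$. For two partitions of $n$ and a complex $U$, we set
\[
\bS_{\lambda\mu}(U)=([\lambda]\otimes[\mu])\otimes_{S_n}U^{\otimes n}.
\]

\section{The Diagram Complex}\label{S2}

\subsection{Diagrams}
Consider a directed graph on $\{1,\dots,n\}$, with loops allowed, in which at most one edge enters and at most one edge leaves each vertex. Its components are paths (possibly single vertices) and cycles. Each path has an incoming \emph{leg} at its first vertex and an outgoing leg at its last vertex. A \emph{diagram} is such a graph together with an ordering of the edges and a colouring of the legs by $\{1,\dots,d\}$. Note that
\begin{equation}\label{euler}
\#\,\text{paths}=\#\,\text{vertices}-\#\,\text{edges}.
\end{equation}

Let $M(n)$ be the span of these diagrams, where reordering the edges multiplies a diagram by the sign of the permutation. It is graded by the number of edges. The group $S_n$ permutes the vertices, and $\GL$ acts on outgoing colours as on $V$ and on incoming colours as on $V^*$.

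We define two operators on $M(n)$. If $\Gamma$ has edges $e_1,\dots,e_p$, let $\Gamma_{j,l}$ be obtained by cutting $e_j$ into two legs of colour $l$, and put
\[
c\,\Gamma=\sum_{j=1}^p\sum_{l=1}^d(-1)^{j-1}\Gamma_{j,l}.
\]
Let $h\,\Gamma$ be the sum over all ways of joining an outgoing leg to an incoming leg of the same colour, the new edge being placed first. Both operators commute with $S_n\times\GL$, since they are built from the canonical maps $k\to V\otimes V^*\to k$.

\begin{lemma}\label{Lhodge}
Let $\Box_0=ch+hc$ and $L(n)=\Ker\,\Box_0\subseteq M(n)$. Then $M(n)=L(n)\oplus\im\,\Box_0$, the operator $c$ vanishes on $L(n)$, and
\[
L(n)\cong\bigoplus_{|\lambda|=|\mu|=n}[\lambda]\otimes[\mu]\otimes V_{\lambda\mu}\,[i(\lambda,\mu)]
\]
as graded $S_n\times\GL$-modules, with $V_{\lambda\mu}$ and $i(\lambda,\mu)$ as in the Appendix.
\end{lemma}

\begin{proof}
Let $E$ and $F$ have bases $\xi_1,\dots,\xi_n$ and $\eta_1,\dots,\eta_n$. Assign to an edge $p\to q$ the odd variable $\xi_p\otimes\eta_q$. Assign to an outgoing leg of colour $l$ at $p$ the even variable $\xi_p\otimes v_l$, and to an incoming leg of colour $l$ at $q$ the even variable $\eta_q\otimes v_l^*$. This identifies $(M(n),c)$ with the part of the Koszul complex \eqref{koszul} in which each $\xi_p$ and each $\eta_q$ occurs once. The corresponding weight space of $\bS_\lambda E$ is $[\lambda]$ if $|\lambda|=n$, and zero otherwise. By Theorem~\ref{TSSW}, the homology of $(M(n),c)$ is the displayed sum.

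Everything is defined over $\mathbb Q$. For the inner product in which the diagrams (one for each pair $\pm\Gamma$) are orthonormal, $h$ is adjoint to $c$. Hence $M(n)=\Ker\,\Box_0\oplus\im\,\Box_0$, and $\Ker\,\Box_0=\Ker\,c\cap\Ker\,h$ maps isomorphically onto the homology. These statements survive extension of scalars to $k$.
\end{proof}

For a complex $U$, we put
\[
M(U)=\bigoplus_{n\ge0}M(n)\otimes_{S_n}U^{\otimes n},\qquad
L(U)=\bigoplus_{n\ge0}L(n)\otimes_{S_n}U^{\otimes n}.
\]
By Theorem~\ref{TL}, $L(U)^{\GL}=\bigoplus_{s\ge0}L^{(s)}(U)$, where
\begin{equation}\label{Ls}
L^{(s)}(U)=\bigoplus_{\ell(\alpha),\,\ell(\beta)\le s}\bS_{\lambda(s;\alpha,\beta),\,\lambda(s;\beta,\alpha)}(U)\,[s^2+|\alpha|+|\beta|].
\end{equation}
The partitions here have size $s^2+|\alpha|+|\beta|+sd$. By \eqref{euler}, the diagrams occurring in $L^{(s)}$ therefore have exactly $sd$ paths. The terms with at most two edges are those listed in \eqref{first}.

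\subsection{Formal traces}
Let $A$ be a DG algebra. We view $M(A)$ as spanned by diagrams whose vertices are labelled by elements of $A$. Under disjoint union, it is the free graded commutative algebra on the space of labelled paths and the space $Z$ of labelled cycles.

Define $m\,\Gamma=\sum_j(-1)^{j-1}\Gamma/e_j$, the sum being over the edges that are not loops. Here $\Gamma/e_j$ is obtained by contracting $e_j$ and multiplying the label of its source by the label of its target. Put $b=m+\partial_A$, where $\partial_A$ is induced by the differential of $A$. Then $b$ and $c$ are derivations of degree $-1$, and
\begin{equation}\label{bc}
b^2=c^2=bc+cb=0 .
\end{equation}
Indeed, two operations on distinct edges can be performed in one order exactly when they can be performed in the other, and the results differ by a sign. Also, $\partial_A$ anticommutes with $m$ and $c$.

Adjoin to $M(A)$ a copy of $Z[-1]$, whose elements we write as $\ft z$, $z\in Z$. On $\widehat C=\bL(Z[-1])\otimes M(A)$ define a derivation $D$ by
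\begin{equation}\label{D}
D\gamma=(b-c)\gamma,\qquad Dz=(b-c)z+\ft z,\qquad D\ft z=-\ft{bz},
\end{equation}
for paths $\gamma$ and cycles $z$. Since $bz\in Z$ and $cz$ is a sum of paths, \eqref{bc} gives $D^2=0$. We extend $h$ to $\widehat C$ as $1\otimes h$.

Write $[a_1|\dots|a_n]_{ij}$ for the path with labels $a_1,\dots,a_n$, colours $i,j$ and edges in their natural order. Write $\ft{a_1,\dots,a_n}=\ft z$, where $z$ is the cycle $a_1\to\dots\to a_n\to a_1$ with edges ordered by their targets. Let $J\subset\widehat C$ be the ideal generated by
\begin{enumerate}
\item[(i)] the paths and cycles in which a vertex labelled $1$ lies on an edge;
\item[(ii)] the elements $[1]_{ij}-\delta_{ij}$;
\item[(iii)] $\ft1-d$, and the elements $\ft{a_1,\dots,a_n}$ with $n\ge2$ and some $a_i=1$.
\end{enumerate}

\begin{lemma}\label{LJ}
The ideal $J$ is stable under $D$ and $h$.
\end{lemma}

\begin{proof}
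Consider a generator of type (i), with vertex $v$ labelled $1$. If $v$ lies on two distinct edges, their contractions cancel, and all other terms of the differential lie in $J$. If $v$ is an end of a path, then contracting and cutting its edge give terms that cancel modulo (ii), and the other terms again lie in $J$. If $v$ carries a loop, the differential is $\ft1-\sum_l[1]_{ll}\in J$. The first of these cases also deals with the generators (iii) with $n\ge2$. The remaining generators are closed.

The operator $h$ only adds edges and is linear over $\bL(Z[-1])$. So it preserves the ideals generated by (i) and by (iii). Finally, $h(([1]_{ij}-\delta_{ij})\Gamma)$ differs from $([1]_{ij}-\delta_{ij})\,h\Gamma$ by diagrams in which a vertex labelled $1$ lies on an edge.
\end{proof}

\begin{definition}
The \emph{diagram complex} of $A$ is the commutative DG algebra $C=\widehat C/J$. The \emph{algebra of formal traces} $\cT$ is the quotient of $\bL(Z[-1])$ by the relations (iii).
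\end{definition}

Both are functorial in $A$. Choose a graded complement $A'\cong\bar A$ to $k\cdot1$ in $A$. The relations (i)--(iii) assign scalar values to some of the free generators of $\widehat C$, so
\begin{equation}\label{split}
C\cong\cT\otimes M(A')
\end{equation}
as graded algebras, and $\cT$ is free on the formal traces of cycles labelled by $A'$. For augmented $A$ we always take $A'$ to be the augmentation ideal $A_+$.

\subsection{Comparison with $\DRep_V(A)$}
Let $R$ be the algebra generated by uncoloured labelled paths $[a_1|\dots|a_n]$, multilinear in the labels, subject to $[1]=1$ and to $[a_1|\dots|a_n]=0$ if $n\ge2$ and some $a_i=1$. Its differential is $\partial=b-c$, where cutting a path now gives the product of the two pieces. This is well defined by the arguments above. For ordinary $A$,
\begin{equation}\label{cobar}
\partial[a_1|\dots|a_n]=\sum_{i=1}^{n-1}(-1)^{i-1}\bigl([a_1|\dots|a_ia_{i+1}|\dots|a_n]-[a_1|\dots|a_i][a_{i+1}|\dots|a_n]\bigr).
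\end{equation}

This is the normalized cobar-bar resolution; we recall why it is a cofibrant resolution of $A$. It is free on the paths labelled by $A'$. Apart from the internal differential of $\bar A^{\otimes n}$, the boundary of a path involves only shorter paths, so $R$ is cofibrant. The map $R\to A$ sends $[a]$ to $a$ and longer paths to $0$. Filter $R$ by the total number of vertices. The part with at most one vertex is $A$. For $n\ge2$, the $n$-th graded piece is the acyclic complex $(k\xrightarrow{\sim}k)^{\otimes(n-1)}\otimes\bar A^{\otimes n}$.

Thus $R_V$ represents $\DRep_V(A)$. It is freely generated by the matrix entries of the generators of $R$ (cf.\ \cite[Theorem 2.8]{BKR}), so it is the DG subalgebra of $C$ generated by paths.

\begin{proposition}\label{PC}
The formulas $\varphi(\gamma)=\gamma$, $\varphi(z)=0$ and $\varphi\ft z=cz$ define a natural $\GL$-equivariant quasi-isomorphism of DG algebras $\varphi:C\to R_V$. If $A$ is ordinary, then $Z[-1]$ is Connes' complex $\CC(A)$, and $\varphi$ restricts on it to the trace map of \cite{BKR}.
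\end{proposition}

\begin{proof}
The map $\varphi$ respects (i)--(iii), and it commutes with $D$ by \eqref{bc} and \eqref{D}. Let $z$ run over a basis of the space of cycles labelled by $A'$. By \eqref{D} and \eqref{split}, the elements $z$ and $Dz$ generate $C$ freely over $R_V$. Hence the inclusion $R_V\to C$ is a quasi-isomorphism, and so is its left inverse $\varphi$.

Let $A$ be ordinary. Rotating a cycle of length $n$ permutes its edges with sign $(-1)^{n-1}$, and $-m$ is the Hochschild differential. So $Z[-1]=\CC(A)$. Moreover,
\[
\varphi\ft{a_1,\dots,a_n}=\sum_{l=1}^d\ \sum_{j\in\mathbb Z/n}(-1)^{j(n-1)}[a_{1+j}|\dots|a_{n+j}]_{ll}.
\]
By \eqref{cobar}, this is the formula of \cite[Theorem 4.2]{BKR} for the twisting cochain with components $f_n(a_1,\dots,a_n)=[a_1|\dots|a_n]$.
\end{proof}

\section{The Small Complex}\label{S3}

\subsection{Main construction}
Consider the operator
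\[
\Box=-(Dh+hD):\ C\to C .
\]
It is $\cT$-linear, $\GL$-equivariant and natural in $A$, and it commutes with $D$. Let $F_nC$ be the $\cT$-span of the diagrams with at most $n$ vertices.

\begin{definition}
We set $\cK=\cK(A,V)=\bigcup_{j\ge1}\Ker\,\Box^j$ and $F_n\cK=\cK\cap F_nC$.
\end{definition}

Thus $\cK$ is a DG module over $\cT$ with an exhaustive filtration and an action of $\GL$, all functorial in $A$. Our main result is the following.

\begin{theorem}\label{TM}
Let $A$ be any DG algebra and let $d\ge1$.

$(a)$ The map $\varphi:\cK(A,V)\to R_V=\DRep_V(A)$ is a quasi-isomorphism. Its restriction to $F_0\cK=\cT$ is the trace map.

$(b)$ There are natural equivariant isomorphisms of DG modules
\[
F_n\cK/F_{n-1}\cK\ \cong\ \cT\otimes\bigoplus_{|\lambda|=|\mu|=n}\bS_{\lambda\mu}(\bar A)\otimes V_{\lambda\mu}\,[i(\lambda,\mu)].
\]
A choice of $A'$ gives an isomorphism of graded $\cT$-modules $\cK\cong\cT\otimes L(A')$, natural in the pair $(A,A')$.

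$(c)$ The complex $\cK^{\GL}$ is the union of natural DG submodules $\cT=\cK^{(0)}\subseteq\cK^{(1)}\subseteq\cdots$ such that $\cK^{(s)}/\cK^{(s-1)}\cong\cT\otimes L^{(s)}(\bar A)$ as graded $\cT$-modules.

$(d)$ If $A=k\oplus W$ is an ordinary algebra with $W^2=0$, then $k\otimes_{\cT}\cK$ has zero differential, and $\Tor^{\cT}(k,R_V)\cong L(W)$.
\end{theorem}

By $(d)$, the space of generators of any semifree $\cT$-module quasi-isomorphic to $\DRep_V(k\oplus W)$ has $L(W)$ as a subquotient. In this sense the list of generators in $(b)$ is minimal.

To prove the theorem, we use \eqref{split} to give $C$ two extra gradings: by the number of vertices and by the number of paths in the factor $M(A')$. We call an operator \emph{lowering} if it strictly decreases both numbers. Let $\Pi_0$ be the projection of $C$ onto $\cT\otimes L(A')$ given by Lemma~\ref{Lhodge}.

\begin{lemma}\label{Lfit}
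There is a decomposition $C=\cK\oplus\cK'$ into DG submodules such that $\Box$ is invertible on $\cK'$. If $\Pi$ is the projection onto $\cK$, then $\Pi-\Pi_0$ is lowering.
\end{lemma}

\begin{proof}
Write $D=D_0-c+D'$, where $D_0$ is induced by the differentials of $\cT$ and of $A'\cong\bar A$. A term of $D'$ contracts an edge, or replaces a cycle by its formal trace, or replaces a label $a$ by the scalar component of $\partial_Aa$. After the relations (i) and (ii) are applied, each such term has fewer vertices and no more paths. The operator $h$ anticommutes with $D_0$, preserves the number of vertices, and decreases the number of paths by one. Hence
\[
\Box=\Box_0-(D'h+hD'),
\]
where $\Box_0$ preserves both numbers and the second term is lowering.

By Lemma~\ref{Lhodge}, $\Box_0$ is annihilated on $M(j)$ by a polynomial $t\,g_j(t)$ with $g_j(0)\ne0$. So $\Box$ is annihilated on $F_nC$ by $t^{n+1}g(t)$, where $g=g_0\cdots g_n$. Choose a polynomial $e_n$ with
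\[
e_n\equiv1 \pmod{t^{n+1}},\qquad e_n\equiv0\pmod g .
\]
On $F_nC$, the operator $e_n(\Box)$ projects onto the generalized kernel of $\Box$, along the unique $\Box$-stable complement, on which $\Box$ is invertible. These projections are compatible as $n$ grows, and they define $\Pi$. Since $e_n(\Box_0)=\Pi_0$ on $F_nC$, the difference $\Pi-\Pi_0$ is lowering.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TM}]
$(a)$ The operator $\Box$ is null-homotopic, so it acts by zero on $\rH_\bullet(C)=\rH_\bullet(\cK)\oplus\rH_\bullet(\cK')$. It is invertible on the second summand, which must therefore vanish. Now apply Proposition~\ref{PC}. As $h$ vanishes on $\cT$, we have $F_0\cK=\cT$.

$(b)$ By Lemma~\ref{Lfit}, $\Pi$ preserves the leading term of any element of $\cT\otimes L(A')$, for either of the two gradings. So the map
\begin{equation}\label{iso}
\Pi:\ \cT\otimes L(A')\to\cK
\end{equation}
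is injective. Let $u\in F_n\cK$, and let $u_n$ be its component with $n$ vertices. From $\Pi u=u$ we get $\Pi_0u_n=u_n$, and so $u-\Pi u_n\in F_{n-1}\cK$. By induction on $n$, \eqref{iso} is surjective.

This also identifies $F_n\cK/F_{n-1}\cK$ with the submodule
\[
\cT\otimes L(n)\otimes_{S_n}\bar A^{\otimes n}\ \subseteq\ \cT\otimes M(n)\otimes_{S_n}\bar A^{\otimes n}=F_nC/F_{n-1}C ,
\]
and this identification does not depend on $A'$. The differential on the right is $D_0-c$. Since $c$ vanishes on $L(n)$, the claim follows from Lemma~\ref{Lhodge}.

$(c)$ Let $G_r\subseteq C$ be the $\cT$-span of the diagrams with at most $r$ paths. Let $u\in\cK\cap G_r$, with component $u_r$ having $r$ paths. As before, $\Pi_0u_r=u_r$, so $cu_r=0$. Only the summand $c$ of $D$ increases the number of paths, and it does so by one. Hence $Du\in G_r$, and $\cK^{(s)}=\cK^{\GL}\cap G_{sd}$ is a DG submodule. Under \eqref{iso} it corresponds to $\cT\otimes\bigoplus_{j\le s}L^{(j)}(A')$, because the diagrams in $L^{(j)}$ have $jd$ paths.

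$(d)$ Here $m=0$ on $M(W)$, so $k\otimes_\cT C=(M(W),-c)$ and $\Pi$ reduces to $\Pi_0$. Thus $k\otimes_\cT\cK=L(W)$ with zero differential. This complex computes the Tor group, since $\cK$ is semifree over $\cT$ by $(b)$.
\end{proof}

\begin{remark}
The polynomials $e_n$ depend only on $n$ and $d$. The differential transported to $\cT\otimes L(A')$ by \eqref{iso} is therefore given on each generator by a finite formula that is the same for all algebras.
\end{remark}

\begin{example}
Let $A=k[x]/(x^2)$, with $x$ of weight $1$. Then $\cT=k[t_0,t_1,\dots]$, where $t_j$ has degree $2j$ and weight $2j+1$. The space $\bS_{\lambda\mu}(k)$ is $k$ if $\lambda=\mu$ and zero otherwise, so only the terms $\alpha=\beta$ survive in \eqref{Ls}. The Euler characteristic of $\rH_\bullet(A,V)^{\GL}$ is therefore
\[
\prod_{j\ge0}\frac1{1-q^{2j+1}}\ \sum_{s\ge0}\frac{(-1)^sq^{s^2+sd}}{(1-q^2)\cdots(1-q^{2s})}
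=\prod_{j\ge0}\frac{1-q^{2j+1+d}}{1-q^{2j+1}} .
\]
\end{example}

\section{Trace Identities}\label{S4}

In this section $A$ is an ordinary algebra.

\subsection{A spectral sequence}
Put $\cO=\rH_0(\cT)=\Sym(A_\natural)/(\ft1-d)$. We have
\begin{equation}\label{HT}
\rH_\bullet(\cT)\cong\cO\otimes\bL[\rHC_{\ge1}(A)].
\end{equation}
Indeed, $\cT=\bL(Y)/(\ft1-d)$, where $Y_0=A$ and $Y/k$ is the reduced Connes complex, whose homology is $\rHC_\bullet(A)$ \cite[2.2.13--2.2.14]{L}. If $1\in[A,A]$, both sides of \eqref{HT} vanish. Otherwise $k\to Y$ splits as a map of complexes, and \eqref{HT} follows from the K\"unneth formula.

Define $P=\cO\otimes_\cT\cK$. This is a natural complex of free $\cO$-modules, with $P_p\cong\cO\otimes L_p(\bar A)$, where $L_p$ is the part of $L$ with $p$ edges.

\begin{theorem}\label{TS}
There is a natural equivariant first quadrant spectral sequence
\[
E^2_{p,q}=\rH_p(P)\otimes\bL[\rHC_{\ge1}(A)]_q\ \Rightarrow\ \rH_{p+q}(A,V).
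\]
In particular, $\rH_0(P)=A_V$, and there is an exact sequence
\begin{equation}\label{five}
\rH_2(P)\to A_V\otimes\rHC_1(A)\xrightarrow{\ \Tr\ }\rH_1(A,V)\to\rH_1(P)\to0 .
\end{equation}
\end{theorem}

\begin{proof}
Filter $\cK$ by the $\cT$-submodules generated by the elements of degree at most $p$. By Theorem~\ref{TM}$(b)$, the $p$-th quotient is $\cT\otimes L_p(\bar A)$ with the differential of $\cT$. Hence $E^1=\rH_\bullet(\cT)\otimes_\cO P$ as a complex of $\rH_\bullet(\cT)$-modules, and \eqref{HT} gives $E^2$. The last two claims follow from the terms of low degree, since $\rH_0(A,V)=A_V$ by \cite[Theorem 2.5]{BKR}.
\end{proof}

\begin{corollary}\label{Cres}
If $A$ is a free algebra, then $P$ is a free resolution of $A_V$ over $\cO$, and $P^{\GL}$ is a free resolution of the ring of matrix invariants $A_V^{\GL}$.
\end{corollary}

\begin{proof}
For free $A$, both $\rHC_n(A)$ and $\rH_n(A,V)$ vanish for $n>0$.
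\end{proof}

\subsection{Relations between trace identities}
Let $A$ be free, and let $I$ be the kernel of $\cO\to A_V^{\GL}$. For $a_1,\dots,a_n\in A_+$, put
\[
\Phi(a_1,\dots,a_n)=\sum_{\sigma\in S_n}\mathrm{sgn}(\sigma)\prod_{\text{cycles }(i_1\dots i_r)\text{ of }\sigma}\ft{a_{i_1}\cdots a_{i_r}}\ \in\ \cO .
\]
This lies in $I$ for $n>d$, because $\wedge^nV=0$. Sorting the permutations by the image, or by the preimage, of the first index shows that $\rho=\Phi$ satisfies
\begin{equation}\label{ole}
\begin{aligned}
\rho(a,a_1,\dots,a_n)&=\ft a\,\rho(a_1,\dots,a_n)-\sum_{i}\rho(a_1,\dots,aa_i,\dots,a_n)\\
&=\ft a\,\rho(a_1,\dots,a_n)-\sum_{i}\rho(a_1,\dots,a_ia,\dots,a_n).
\end{aligned}
\end{equation}
Let $N$ be the $\cO$-module generated by symbols $\rho(a_1,\dots,a_n)$, $n>d$, symmetric and multilinear in $a_i\in A_+$, subject to the relations \eqref{ole} for $n>d$. The next statement was conjectured by Budzik and Gaiotto \cite[Section 2.2]{BG}.

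\begin{theorem}\label{TI}
The map $N\to I$, $\rho\mapsto\Phi$, is an isomorphism.
\end{theorem}

\begin{proof}
By Corollary~\ref{Cres} and \eqref{Ls}, there is an exact sequence
\[
\cO\otimes\bS_{(d+1,1)}(A_+)^{\oplus2}\xrightarrow{\ \partial_2\ }\cO\otimes\Sym^{d+1}(A_+)\xrightarrow{\ \partial_1\ }I\to0,
\]
natural for homomorphisms of augmented free algebras. Any tuple in $A_+$ is the image of a tuple of free generators. So $\partial_1$ and $\partial_2$ are determined by their multilinear components for the free algebras on $d+1$ and $d+2$ generators $x_i$, respectively.

In $d+1$ variables, the multilinear part of the source of $\partial_1$ is spanned by $(x_1,\dots,x_{d+1})$. Its image contains $\Phi(x_1,\dots,x_{d+1})\ne0$. After rescaling, we therefore have $\partial_1=\Phi$. Thus $\partial_1$ factors through the map
\[
\pi:\ \cO\otimes\Sym^{d+1}(A_+)\to N,\qquad (a_1,\dots,a_{d+1})\mapsto\rho(a_1,\dots,a_{d+1}),
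\]
which is surjective by \eqref{ole}. It remains to prove $\pi\partial_2=0$, and it suffices to do so on the multilinear part in $d+2$ variables.

Let $\mathbf x_i$ denote the list $x_1,\dots,x_{d+2}$ with $x_i$ omitted, and $\mathbf x_{ij}$ the list with $x_i$ and $x_j$ omitted. Put
\[
y_i=\ft{x_i}(\mathbf x_i)-\sum_{j\ne i}(x_ix_j,\mathbf x_{ij}),\qquad
y'_i=\ft{x_i}(\mathbf x_i)-\sum_{j\ne i}(x_jx_i,\mathbf x_{ij}).
\]
By \eqref{ole}, $\pi$ sends all these elements to $\rho(x_1,\dots,x_{d+2})$. Hence $y=\sum t_iy_i+\sum t_i'y_i'$ lies in $\Ker\,\pi$ whenever $\sum t_i=\sum t'_i=0$. The coefficient of $(x_ix_j,\mathbf x_{ij})$ in $y$ is $-(t_i+t'_j)$. As $d+2\ge3$, the equation $y=0$ forces all $t_i$ to be equal, and then $t=t'=0$. So these elements $y$ form a space of dimension $2(d+1)$. It lies in $\Ker\,\pi\subseteq\Ker\,\partial_1=\im\,\partial_2$. The multilinear part of the source of $\partial_2$ also has dimension $2(d+1)$. Its image is therefore this space, which is killed by $\pi$.
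\end{proof}

\section{The Stable Range}\label{S5}

In this section $A=k\oplus A_1\oplus A_2\oplus\cdots$ is an ordinary algebra with a connected grading, which we call \emph{weight}. We regard the trace map as a map
\[
\bL\Tr_V(A):\ \bL[\rHC_\bullet(A)]=\rH_\bullet(\cT)\to\rH_\bullet(A,V)^{\GL}.
\]
It has the same image as \eqref{trace}. For any weight graded almost free resolution $R$ of $A$, it is induced by $\bL[\bar R_\natural]\to R_V^{\GL}$, where $\bar R_\natural$ is the part of $R_\natural$ of positive weight \cite[Section 4]{BKR}. By \emph{bidegree} $(n,w)$ we mean homological degree $n$ and weight $w$.

\begin{theorem}\label{TR}
Let $d\ge1$.

$(a)$ The map $\rH_\bullet(\cK^{(s)})\to\rH_\bullet(A,V)^{\GL}$ is bijective in bidegrees $(n,w)$ with $w<n+(s+1)d$.

$(b)$ The map $\bL\Tr_V(A)$ is bijective in bidegrees $(n,w)$ with $w\le n+d$.

$(c)$ Let $A=k\langle x,y,z\rangle/(x,y,z)^3\otimes k[u_1,\dots,u_r]$, with generators of weight $1$. In bidegree $(n,n+d+1)$, the map $\bL\Tr_V(A)$ is not injective for $0\le n\le r$ and not surjective for $1\le n\le r+1$.
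\end{theorem}

Part $(b)$ follows from the usual argument of invariant theory (cf.\ \cite{LQ,BR}); part $(c)$ shows that it is sharp for every $n$ and $d$. For $r=0$ we obtain one finite-dimensional algebra for which \eqref{trace} fails to be surjective in degree $1$ for every $V$. The passage to higher degrees uses a lemma.

\begin{lemma}\label{Lshift}
Let $w>0$, and let $u$ be a central variable of weight $1$. If $\bL\Tr_V(A)$ is not injective (resp., not surjective) in bidegree $(n,w)$, then the same holds for $\bL\Tr_V(A[u])$ in bidegree $(n+1,w+1)$.
\end{lemma}

\begin{proof}
Write the resolution of Section~\ref{S2} as $R=T(X)$. Let $X'$ be a copy of $X$ with degree and weight raised by one, and put $R'=T(X\oplus X'\oplus ku)$. Define odd derivations $\delta$ and $\iota$ of $R'$ by
\[
\delta x=x',\quad\delta x'=\delta u=0,\qquad \iota x'=\mathrm{wt}(x)\,x,\quad\iota x=\iota u=0 ,
\]
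and extend $\partial$ by $\partial u=0$ and $\partial x'=[u,x]-\delta\partial x$. Checking on generators, one finds that $[\partial,\delta]=\ad_u$, and hence $\partial^2=0$. Likewise, $\iota\delta$ acts on $R$ as multiplication by weight, and hence $[\partial,\iota]=0$.

The map $R'\to R\otimes k[u]$ killing $X'$ is a quasi-isomorphism. To see this, filter by the degree in which $x$ and $x'$ both count as $|x|$ and $u$ counts as $0$. The leading differential is $x'\mapsto[u,x]$. Moving the letters $u$ to the right gives
\[
R'=T\Bigl(\bigoplus_{j\ge0}\ad_u^j(X\oplus X')\Bigr)\otimes k[u],
\]
and the leading differential sends $\ad_u^jx'$ to $\ad_u^{j+1}x$. Its homology is $T(X)\otimes k[u]$, as required. Thus $R'$ is a resolution of $A[u]$.

The derivations above act on $\bL[\bar R'_\natural]$ and on $(R'_V)^{\GL}$, compatibly with commutators and with the trace \cite[Section 5.5]{BKR}. The derivation $\ad_u$ acts by zero on the first algebra. It then acts by zero on the second, which is a quotient of the first \cite[Theorem 3.1]{BR}. So $\delta$ and $\iota$ act on the kernel and on the cokernel of $\bL\Tr_V(A[u])$. Since $R$ is a retract of $R'$, these contain the kernel and the cokernel of $\bL\Tr_V(A)$. If $\theta\neq0$ is a class of bidegree $(n,w)$ in one of the latter, then $\iota\delta\theta=w\theta\ne0$. Hence $\delta\theta\ne0$.
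\end{proof}

\begin{proof}[Proof of Theorem~\ref{TR}]
Call $w-n$ the \emph{excess} of an element of bidegree $(n,w)$. Differentials raise it by one.

$(a)$ Elements of $\cT$ have nonnegative excess. By \eqref{euler}, the excess of a diagram is at least its number of paths. So $\cK^{\GL}/\cK^{(s)}$ vanishes in excess less than $(s+1)d$, and the long exact sequence gives the claim.

$(b)$ Let $Q$ be the kernel of $\bL[\bar R_\natural]\to R_V^{\GL}$, where $R=T(X)$ as above. In polynomial degree $j$ in $X$, this map is obtained by applying $-\otimes_{S_j}X^{\otimes j}$ to the surjection $k[S_j]\to\End_{\GL}(V^{\otimes j})$, with $S_j$ acting by conjugation. The kernel of that surjection is zero for $j\le d$, and is spanned by the antisymmetrizer $\varepsilon$ for $j=d+1$. All of $X$ has positive excess; let $X^1$ be the part of excess one. Then $Q$ vanishes in excess at most $d$, and in excess $d+1$ it equals $k\varepsilon\otimes_{S_{d+1}}(X^1)^{\otimes(d+1)}$.

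Let $\psi:\bL[\bar R_\natural]\to\bL(X^1)$ be the algebra map killing all cyclic words of excess at least two. It kills boundaries. It is injective on the part of $Q$ of excess $d+1$, where it extracts the coefficient of the identity in $\varepsilon$.

Now let $y\in R_V^{\GL}$ be a cycle of excess at most $d$, and let $\tilde y$ be its unique lift. Then $\partial\tilde y\in Q$ and $\psi\partial\tilde y=0$, so $\tilde y$ is a cycle. If $y$ is a boundary, then so is $\tilde y$, by uniqueness of lifts. This proves $(b)$.

$(c)$ By Lemma~\ref{Lshift}, it suffices to treat $r=0$. The element $\Phi(x,\dots,x)=\ft x^{d+1}+\cdots$ of $\cO$ is nonzero and lies in the kernel in bidegree $(0,d+1)$.

By \eqref{five} and Procesi's theorem, the cokernel in degree $1$ is $\rH_1(P^{\GL})$. Let $W$ be the span of $x,y,z$. Then $A_+=W\oplus W^{\otimes2}$ and $\cO=\Sym(W\oplus\Sym^2W)$. In weight $d+2$, the complex of $\GL(W)$-modules $P_2^{\GL}\to P_1^{\GL}\to P_0^{\GL}$ is
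\[
\bS_{(d+1,1)}(W)^{\oplus2}\to (W\otimes\Sym^{d+1}W)\oplus(W^{\otimes2}\otimes\Sym^dW)\to\cO_{d+2}.
\]
By Pieri's rule, the nonzero module $\bS_{(d,1,1)}W$ occurs in $\wedge^2W\otimes\Sym^dW$, hence in the middle term. It does not occur on the left. The constituents of $\Sym(\Sym^2W)$ are the $\bS_\nu W$ with all $\nu_i$ even, whereas $(d,1,1)/\nu$ can be a horizontal strip only if $\nu_2=1$. So it does not occur on the right either. Hence it occurs in $\rH_1(P^{\GL})$.
\end{proof}

\section{Matrix Lie Algebras}\label{S6}

Let $B=k\oplus B_+$ be an ordinary connected weight graded algebra with finite-dimensional components. Let $\gl_V(B_+)=\End V\otimes B_+$, and let $\fsl_V(B_+)$ be the kernel of the trace $\gl_V(B_+)\to B_\natural$. Duals are taken weight by weight. Applying Theorem~\ref{TM} to DG algebras in negative degrees gives the following.

\begin{theorem}\label{TLie}
$(a)$ There is a spectral sequence converging to $\rH_\bullet(\gl_V(B_+);k)$ whose first page, with its total grading, is
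\[
\bL[\rHC_{\bullet-1}(B)]\otimes\bigoplus_{|\lambda|=|\mu|}\bS_{\lambda\mu}\bigl(\Tor^B_{>0}(k,k)\bigr)\otimes V_{\lambda\mu}^*\,[-i(\lambda,\mu)].
\]

$(b)$ If $B=T(U)$ with $U$ finite-dimensional, then
\[
\rH_j(\fsl_V(B_+);k)\ \cong\bigoplus_{|\lambda|=|\mu|=j+i(\lambda,\mu)}\bS_{\lambda\mu'}(U)\otimes V_{\lambda\mu}^* .
\]
\end{theorem}

\begin{proof}
$(a)$ Let $A=T(B_+^*[-1])$ be the dual of the bar construction of $B$. It is cofibrant, and $A_V$ is the Chevalley--Eilenberg cochain complex of $\gl_V(B_+)$ (cf.\ \cite{BFPRW}). The homology of $\bar A$ is dual to $\Tor^B_{>0}(k,k)$. A free graded algebra has no higher reduced cyclic homology, and $A$ is finite-dimensional in each weight. So the reduced Connes complex of $A$ is quasi-isomorphic to $\bar A_\natural$, as in \cite[Lemma 4.2]{BKR}. By Quillen's theorem \cite[Theorem 4.1]{BKR}, $\bar A_\natural$ is dual to $\CC(B_+)[1]$. Hence $\rH_\bullet(\cT)$ is dual to $\bL[\rHC_{\bullet-1}(B)]$. Now dualize the spectral sequence of the filtration in Theorem~\ref{TM}$(b)$, which is finite in each weight.

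$(b)$ Take $A=k\oplus U^*[-1]$ with trivial multiplication. Then $R$ is the cobar construction of $B^*$, so $R_V$ is the cochain complex of $\gl_V(B_+)$. The trace map identifies the space of generators of $\cT$ with the annihilator of $\fsl_V(B_+)$ in $\gl_V(B_+)^*[-1]$. Thus $R_V$ is free over $\cT$, and semifree because of the weight grading. The quotient $k\otimes_\cT R_V$ is the cochain complex of $\fsl_V(B_+)$. By the proof of Theorem~\ref{TM}$(d)$, its homology is $L(U^*[-1])$. It remains to note that $\bS_{\lambda\mu}(U^*[-1])=\bS_{\lambda\mu'}(U^*)[-|\lambda|]$.
\end{proof}

\begin{remark}
The invariant part of $(a)$ converges to $\rH_\bullet(\gl_V(B),\gl_V(k);k)$. As $d\to\infty$, only its first factor remains, and we recover the relative Loday--Quillen--Tsygan theorem for $B$. For $\dim U=1$, part $(b)$ is the computation of Garland and Lepowsky \cite{GaL} in type $A$.
\end{remark}

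\appendix
\section{Koszul homology}

\subsection{The modification rule}
We attach to a pair of partitions a $\GL(V)$-module $V_{\lambda\mu}$ and, when it is nonzero, an integer $i(\lambda,\mu)$. If $\ell(\lambda)+\ell(\mu)\le d$, then $i(\lambda,\mu)=0$ and $V_{\lambda\mu}$ is irreducible with highest weight $(\lambda_1,\lambda_2,\dots,0,\dots,-\mu_2,-\mu_1)$.

Otherwise put $r=\ell(\lambda)+\ell(\mu)-d-1$. In each of $\lambda$ and $\mu$, consider the border strip of $r$ boxes starting at the first box of the last row. Suppose that $r>0$, that both strips exist, and that removing them leaves partitions $\lambda^-$ and $\mu^-$. If the strips occupy $c_1$ and $c_2$ columns, set
\[
V_{\lambda\mu}=V_{\lambda^-\mu^-},\qquad i(\lambda,\mu)=i(\lambda^-,\mu^-)+c_1+c_2-1 .
\]
In all other cases $V_{\lambda\mu}=0$.

For finite-dimensional spaces $E$ and $F$, consider the Koszul complex
\begin{equation}\label{koszul}
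\wedge^\bullet(E\otimes F)\otimes\Sym(E\otimes V\oplus F\otimes V^*),\qquad
\xi\otimes\eta\mapsto\sum_l(\xi\otimes v_l)(\eta\otimes v_l^*).
\end{equation}

\begin{theorem}[{\cite[Section 5]{SSW}}]\label{TSSW}
As a graded $\GL(E)\times\GL(F)\times\GL(V)$-module, the homology of \eqref{koszul} is
$\bigoplus_{\lambda,\mu}\bS_\lambda E\otimes\bS_\mu F\otimes V_{\lambda\mu}\,[i(\lambda,\mu)]$.
\end{theorem}

This is proved over $\mathbb C$. It holds over $k$ because the complex and the irreducible modules are defined over $\mathbb Q$.

\subsection{The Lascoux resolution}
The $\GL(V)$-invariant part of \eqref{koszul} is the Koszul complex of the quotient of $\Sym(E\otimes F)$ by the minors of size $d+1$. For partitions $\alpha,\beta$ with at most $s$ rows, put
\[
\lambda(s;\alpha,\beta)=(s+\alpha_1,\dots,s+\alpha_s,\underbrace{s,\dots,s}_{d},\beta'_1,\beta_2',\dots).
\]

\begin{theorem}[\cite{La}; {\cite[Section 6.1]{W}}]\label{TL}
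The $\GL(V)$-invariant part of the homology of \eqref{koszul} is
\[
\bigoplus_{s\ge0}\ \bigoplus_{\ell(\alpha),\,\ell(\beta)\le s}\bS_{\lambda(s;\alpha,\beta)}E\otimes\bS_{\lambda(s;\beta,\alpha)}F\ [s^2+|\alpha|+|\beta|].
\]
\end{theorem}

\begin{thebibliography}{BFPRW}

\bibitem[BFPRW]{BFPRW} Yu.~Berest, G.~Felder, S.~Patotski, A.~C.~Ramadoss and T.~Willwacher, \emph{Representation homology, Lie algebra cohomology and the derived Harish-Chandra homomorphism}, J. Eur. Math. Soc. \textbf{19} (2017), 2811--2893.

\bibitem[BKR]{BKR} Yu.~Berest, G.~Khachatryan and A.~Ramadoss, \emph{Derived representation schemes and cyclic homology}, Adv. Math. \textbf{245} (2013), 625--689.

\bibitem[BR]{BR} Yu.~Berest and A.~Ramadoss, \emph{Stable representation homology and Koszul duality}, J. Reine Angew. Math. \textbf{715} (2016), 143--187.

\bibitem[BG]{BG} K.~Budzik and D.~Gaiotto, \emph{Geometric quantization of the giant graviton master moduli space}, arXiv:2611.18539.

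\bibitem[CL]{CL} C.-M.~Chang and Y.-H.~Lin, \emph{Words to describe a black hole}, JHEP \textbf{02} (2023), 109.

\bibitem[dKL]{dKL} R.~de Mello Koch, M.~Kim and S.~Liu, \emph{Fortuitous BMN cohomology at every $N$}, arXiv:2610.21592.

\bibitem[Do]{Do} V.~Dotsenko, \emph{Stable homology of Lie algebras of derivations and homotopy invariants of wheeled operads}, Compos. Math. \textbf{161} (2025).

\bibitem[FH]{FH} J.~Friedman and P.~Hanlon, \emph{On the Betti numbers of chessboard complexes}, J. Algebraic Combin. \textbf{8} (1998), 193--203.

\bibitem[GaL]{GaL} H.~Garland and J.~Lepowsky, \emph{Lie algebra homology and the Macdonald--Kac formulas}, Invent. Math. \textbf{34} (1976), 37--76.

\bibitem[Ha]{Ha} P.~Hanlon, \emph{On the complete $\GL(n,\mathbb C)$-decomposition of the stable cohomology of $\gl_n(A)$}, Trans. Amer. Math. Soc. \textbf{308} (1988), 209--225.

\bibitem[Ko]{Ko} B.~Kostant, \emph{Lie algebra cohomology and the generalized Borel--Weil theorem}, Ann. of Math. \textbf{74} (1961), 329--387.

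\bibitem[La]{La} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

\bibitem[Le]{Le} J.~H.~Lee, \emph{Trace relations and open string vacua}, JHEP \textbf{02} (2024), 224.

\bibitem[LNY]{LNY} P.~Li, D.~Nadler and Z.~Yun, \emph{Functions on the commuting stack via Langlands duality}, Ann. of Math. \textbf{200} (2024), 609--748.

\bibitem[L]{L} J.-L.~Loday, \emph{Cyclic Homology}, 2nd ed., Springer, 1998.

\bibitem[LQ]{LQ} J.-L.~Loday and D.~Quillen, \emph{Cyclic homology and the Lie algebra homology of matrices}, Comment. Math. Helv. \textbf{59} (1984), 565--591.

\bibitem[Mu]{Mu} S.~Murthy, \emph{Unitary matrix models, free fermion ensembles, and the giant graviton expansion}, Pure Appl. Math. Q. \textbf{19} (2023), 299--340.

\bibitem[Po]{Po} G.~Powell, \emph{Operads, modules over walled Brauer categories, and Koszul complexes}, arXiv:2512.20274.

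\bibitem[P]{P} C.~Procesi, \emph{The invariant theory of $n\times n$ matrices}, Adv. Math. \textbf{19} (1976), 306--381.

\bibitem[Ra]{Ra} Yu.~P.~Razmyslov, \emph{Trace identities of full matrix algebras over a field of characteristic zero}, Math. USSR Izv. \textbf{8} (1974), 727--760.

\bibitem[SSW]{SSW} S.~V~Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. \textbf{19} (2013), 655--698.

\bibitem[VZ]{VZ} S.~Vre\'cica and R.~\v Zivaljevi\'c, \emph{Cycle-free chessboard complexes and symmetric homology of algebras}, European J. Combin. \textbf{30} (2009), 542--554.

\bibitem[W]{W} J.~Weyman, \emph{Cohomology of Vector Bundles and Syzygies}, Cambridge University Press, 2003.

\end{thebibliography}

\end{document}
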